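\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calN}{\mathcal N}
\newcommand{\D}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Li}{Li_2}
\newcommand{\V}{\var[\D(T)]}

\title{A short proof of the variance formula and the central limit theorem\\ for the winding of stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
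We give short proofs of the theorems of Buckley and Feldheim on the mean, the variance and the asymptotic normality of the winding of a stationary Gaussian process $f:\R\to\C$. They all follow from one identity for the covariance of two windings, which is proved by Gaussian regression. The central limit theorem is obtained as soon as the covariance function and its first derivative belong to $L^2(\R)$, with no integrability condition on the second derivative.
\end{abstract}

\section{Introduction}

A complex-valued stationary Gaussian process traces a random curve in the plane, and one may ask how far this curve turns about the origin by time $T$. The fluctuations of this angle, denoted $\D(T)$, were first considered in the physics literature by Le Doussal, Etzioni and Horovitz~\cite{DEH}. Buckley and Feldheim~\cite{BF} computed its mean and variance, determined how fast the variance can grow, and proved a central limit theorem (CLT). Aza\"is, Dalmao and Le\'on~\cite{ADL} later gave another approach, through level crossings and Wiener chaos.

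In this paper we prove all four theorems of~\cite{BF} by a shorter route. The winding is the imaginary part of $L=\int_0^T f'/f$, and
\[
(\Ima L)^2=(\Rea L)^2-\Rea (L^2).
\]
The real part of $L$ is just $\log|f(T)|-\log|f(0)|$, which is bounded in mean square. It remains to find $\E[L^2]$. This is easy because no complex conjugate appears in it, and the answer is the integral of a kernel of constant sign.

The formula for the variance (Theorem~\ref{thm: var}) follows, and its growth (Theorems~\ref{thm: lower} and~\ref{thm: subquad}) can be read off from the kernel. The same computation gives the covariance of the windings of two different processes. As its kernel has constant sign, Fatou's lemma suffices to compare $f$ with a finitely dependent process, and this yields the CLT (Theorem~\ref{thm: CLT}).

\subsection{Definitions}

By a \emph{complex Gaussian vector} we mean a complex-linear image of finitely many independent variables with density $\frac1\pi e^{-|z|^2}$. Any two coordinates $X,Y$ of such a vector satisfy $\E[X]=\E[XY]=0$, and orthogonal families of coordinates are independent. A \emph{GSP} is a process $f:\R\to\C$ whose finite marginals are complex Gaussian vectors, and whose \emph{covariance function} has the form
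\[
\E\big[f(s+t)\ov{f(s)}\big]=r(t)=\int_\R e^{-it\lm}\,d\rho(\lm)
\]
for a probability measure $\rho$, the \emph{spectral measure}. Every GSP in this paper is assumed to satisfy
\begin{equation}\label{eq: standing}
\int_\R\lm^2\,d\rho(\lm)<\infty\qquad\text{and}\qquad \rho\text{ is not a point mass.}
\end{equation}
We write $\mu$ and $\sigma^2>0$ for the mean and the variance of $\rho$. Thus $r\in C^2(\R)$ and $r'(0)=-i\mu$.

By~\eqref{eq: standing}, $f$ has a mean-square continuous derivative $f'$. We use a measurable version of $f'$ and the version $f(t)=f(0)+\int_0^tf'$ of $f$, whose paths are locally absolutely continuous. (In~\cite{BF} a slightly stronger moment condition is imposed, which makes the paths $C^1$.) Put
\[
L_f(T)=\int_0^T\frac{f'(t)}{f(t)}\,dt,\qquad \D(T)=\D_f(T)=\Ima L_f(T).
\]
We will see in Proposition~\ref{prop: cov} that almost surely the integral converges and $f$ has no zeroes. Hence $\D(T)$ is the increment of a continuous argument of $f$ over $[0,T]$, which is called the \emph{winding}. Finally, $\Li(y)=\sum_{n\ge1}y^n/n^2$ denotes the dilogarithm.

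\subsection{Results}

We begin with the first two moments. The set $D=\{x:|r(x)|=1\}$ is discrete (Lemma~\ref{lem: D}), so the values of the kernels below on $D$ are irrelevant.

\begin{thm}\label{thm: var}
Let $f$ be a GSP and let $T>0$.
\begin{enumerate}
\item The mean of $\D(T)$ is $T\,\Ima r'(0)$.
\item With $\kappa=\dfrac{|r'-r'(0)\,r|^2}{1-|r|^2}$, we have
\begin{equation}\label{eq: var kappa}
\V=\int_{-T}^T(T-|x|)\,\kappa(x)\,dx+\frac12\Big(\Li(1)-\Li\big(|r(T)|^2\big)\Big).
\end{equation}
\item Let $R=r'/r$ and
\[
K=\begin{cases}
\frac12|r'|^2 & \text{where } |r|\in\{0,1\},\\[4pt]
\dfrac{|r|^2}{1-|r|^2}\,\big(\Ima\{R-R(0)\}\big)^2-\dfrac12\log\Big(\dfrac1{1-|r|^2}\Big)\Rea R' & \text{where } 0<|r|<1.
\end{cases}
\]
The function $K$ is locally integrable, and
\begin{equation}\label{eq: var K}
\V=T\int_{-T}^T\Big(1-\frac{|x|}T\Big)K(x)\,dx.
\end{equation}
\end{enumerate}
\end{thm}

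\begin{rmk}
Parts 1 and 3 form Theorem~1 of~\cite{BF}. Part 2 is a compact way of writing their Proposition~4.1, which they deduce from part 3. Here part 2 comes first, and part 3 is never used in the other proofs.
\end{rmk}

Next, the fluctuations are never smaller than diffusive.

\begin{thm}\label{thm: lower}
For each $T_0>0$ there is a constant $C=C(r,T_0)>0$ with $\V\ge CT$ for all $T\ge T_0$.
\end{thm}

\begin{rmk}
The restriction on $T$ is implicit in~\cite{BF} and cannot be dropped. Indeed, we will see that $K(x)=O(\log\frac1{|x|})$ near the origin, so $\V=O(T^2\log\frac1T)$ as $T\to0$.
\end{rmk}

Under a mild decay condition they are exactly diffusive, and asymptotically Gaussian.

\begin{thm}\label{thm: CLT}
Suppose that $r,r'\in L^2(\R)$. Then, as $T\to\infty$,
\[
\frac{\V}{T}\longrightarrow\int_\R\kappa\in(0,\infty)
\qquad\text{and}\qquad
\frac{\D(T)-\E[\D(T)]}{\sqrt{\V}}\overset{d}{\longrightarrow}\calN_\R(0,1).
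\]
\end{thm}

\begin{rmk}
The central limit theorems of~\cite{BF} and~\cite{ADL} require in addition that $r''\in L^2(\R)$. Our proof shows that the CLT holds whenever the variance is $O(T)$ and $\rho$ has no atoms; see Remark~\ref{rmk: general}.
\end{rmk}

The last theorem rules out the fastest possible growth.

\begin{thm}\label{thm: subquad}
If $\rho$ is non-atomic, then $\V=o(T^2)$ as $T\to\infty$.
\end{thm}

Section~\ref{sec: discussion} compares our argument with earlier ones and gives examples. Theorems~\ref{thm: var}--\ref{thm: subquad} are then proved, in order, in Sections~\ref{sec: var}--\ref{sec: subquad}. Besides basic Fourier analysis, the only results we quote are the CLT for stationary $M$-dependent sequences and Wiener's theorem on atoms. Both are stated where they are used.

As for notation, $A\lesssim B$ and $A=O(B)$ both mean that $|A|$ is at most a constant multiple of $B$, and $\|\cdot\|_p$ is the norm in $L^p$ of the line or of the probability space.

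\section{Discussion}\label{sec: discussion}

\subsection{Background and earlier proofs}

For real $r$, the kernel $\kappa=(r')^2/(1-r^2)$ appears in~\cite{DEH}. To treat general $r$, Buckley and Feldheim~\cite{BF} use the covariance of $f'(t)/f(t)$ both with $f'(s)/f(s)$ and with its conjugate. The second of these is the harder one, and it brings in a logarithm and $r''$. Their CLT rests on the finitely dependent approximation of Malevich~\cite{Mal} and Cuzick~\cite{Cuz}. Most of the work lies in showing that the approximating kernels converge in $L^1$, which needs convergence of the covariance functions and two derivatives in $L^2$ and $L^\infty$. We keep their coupling. However, we never compute the second covariance, and in place of the convergence of kernels we use two one-sided inequalities.

Aza\"is, Dalmao and Le\'on~\cite{ADL} count signed crossings of a half-line. They use the Kac--Rice formula, a Hermite expansion, Arcones' inequality and the fourth moment theorem. Their method also covers processes without circular symmetry, which ours does not.

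Our ingredients come from the study of zeroes of Gaussian analytic functions. Expectations of ratios of complex Gaussians were used by Kahane~\cite{Kah} to count zeroes inside a circle, a setting in which the real part of $\oint f'/f$ vanishes identically. Part (b) of Lemma~\ref{lem: ratio} is a case of \cite[Lemma~3.1(b)]{BF}, which extends an exercise in~\cite{Kah}. Part (a) is a crude form of an estimate of Feldheim~\cite{Feld}. Lemma~\ref{lem: dilog} is well known, see \cite[Lemma~3.3]{SZ} and \cite[Lemma~3.5.2]{HKPV}. Combined with the Cauchy--Riemann equations, it gives the covariance of windings of \emph{analytic} functions, as in Buckley and Sodin~\cite{BS} and in the recent coupling argument of Zhu and Guo~\cite{ZG}. We prove all of these lemmas below. What we have not found in the literature is the derivation of Proposition~\ref{prop: cov} from the real part of $L$, and its use in Section~\ref{sec: CLT}.

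\subsection{Examples}

{\bf Two atoms.} Let $r(x)=\cos x$. Then $f(t)=(\zeta_1e^{it}+\zeta_2e^{-it})/\sqrt2$ with $\zeta_1,\zeta_2$ independent standard complex Gaussians, and $\D(\pi)=\pm\pi$ according to which of $|\zeta_1|,|\zeta_2|$ is larger. Here $\kappa=1$, and~\eqref{eq: var kappa} gives the correct value $\var[\D(\pi)]=\pi^2$.

\medskip\noindent
{\bf A CLT with $r''\notin L^2$.} Let $\rho$ be normalized Lebesgue measure on $\bigcup_{n\ge1}[2^n,2^n+8^{-n}]$. By Plancherel's theorem $r,r'\in L^2(\R)$ and $r''\notin L^2(\R)$. So Theorem~\ref{thm: CLT} applies, although the earlier central limit theorems do not.

\medskip\noindent
{\bf An atom at the mean frequency.} Let $r(x)=\frac12(1+e^{-x^2/2})$. Then $\kappa$ is integrable, so the variance is asymptotically linear even though $\rho(\{0\})=\frac12$. The converse of Theorem~\ref{thm: subquad}, which is asked about in \cite[Section~2.1]{BF}, is therefore false as it stands. By Remark~\ref{rmk: atoms}, only an atom at $\mu$ can behave in this way. A similar exceptional frequency for real zeroes was found by Assaf, Buckley and Feldheim~\cite{ABF}.

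\section{The mean and the variance: Theorem~\ref{thm: var}}\label{sec: var}

\subsection{Preliminaries}

Call a GSP \emph{balanced} if $\mu=0$, or equivalently if $\E[f'(t)\ov{f(t)}]=r'(0)=0$. Replacing $f(t)$ by $e^{i\mu t}f(t)$ translates $\rho$ by $-\mu$, and adds the constant $\mu T=-T\,\Ima r'(0)$ to $\D(T)$. It does not change $|r|$, the kernels $\kappa$ and $K$ off $D$, or the hypotheses of our theorems. \emph{From now on we therefore assume that $f$ is balanced.} In particular $\kappa=|r'|^2/(1-|r|^2)$.

The first lemma contains the main computation.

\begin{lem}\label{lem: ratio}
Let $(F,G,F',G')$ be a complex Gaussian vector with $\E|F|^2=\E|G|^2=1$, and suppose that $c=\E[F\ov G]$ satisfies $|c|<1$.
\begin{enumerate}[\rm (a)]
\item With an absolute implied constant,
$\displaystyle \E\Big|\frac{F'G'}{FG}\Big|\lesssim\frac{\|F'\|_2\,\|G'\|_2}{(1-|c|^2)^{1/4}}$.
\item If $\E[F'\ov F]=\E[G'\ov G]=0$, then
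$\displaystyle \E\Big[\frac{F'G'}{FG}\Big]=\frac{\E[F'\ov G]\;\E[G'\ov F]}{1-|c|^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $H=G-\ov cF$ is independent of $F$ and has variance $1-|c|^2$.

(a) On the event $\{|F|\le|G|\}$ we have $|H|\le2|G|$, and so
\[
|FG|^{-1}\le|F|^{-3/2}|G|^{-1/2}\le\sqrt2\,|F|^{-3/2}|H|^{-1/2}.
\]
Since $\E|F|^{-p}<\infty$ for $p<2$, the $L^{5/4}$ norm of the right-hand side is a finite constant times $(1-|c|^2)^{-1/4}$. The event $\{|G|\le|F|\}$ is symmetric. Now apply H\"older's inequality to $1/(FG)$, $F'$ and $G'$ with exponents $\frac54$, $10$ and $10$.

(b) Projecting $F'$ and $G'$ onto the span of $F$ and $G$ gives
\[
F'=\alpha\,(G-\ov cF)+\xi,\qquad G'=\beta\,(F-cG)+\eta,\qquad
\alpha=\frac{\E[F'\ov G]}{1-|c|^2},\qquad\beta=\frac{\E[G'\ov F]}{1-|c|^2}.
\]
Here $(\xi,\eta)$ is independent of $(F,G)$, and $\E[\xi]=\E[\eta]=\E[\xi\eta]=0$. Moreover $\E[G/F]=\ov c+\E[H]\,\E[1/F]=\ov c$, and likewise $\E[F/G]=c$. Conditioning on $(F,G)$, we obtain
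\[
\E\Big[\frac{F'G'}{FG}\Big]=\alpha\beta\;\E\Big[\Big(\frac GF-\ov c\Big)\Big(\frac FG-c\Big)\Big]=\alpha\beta\,(1-|c|^2).\qedhere
\]
\end{proof}

The second lemma serves only to evaluate the bounded term in~\eqref{eq: var kappa}.

\begin{lem}\label{lem: dilog}
Let $(F,G)$ be a complex Gaussian vector with $\E|F|^2=\E|G|^2=1$ and $c=\E[F\ov G]$. Then $\cov(\log|F|,\log|G|)=\frac14\Li(|c|^2)$.
\end{lem}

\begin{proof}
For $s,t>0$ we have the Gaussian integral $\E\, e^{-s|F|^2-t|G|^2}=\big((1+s)(1+t)-st|c|^2\big)^{-1}$. Expanding in powers of $|c|^2$,
\[
\cov\big(e^{-s|F|^2},e^{-t|G|^2}\big)=\sum_{n\ge1}|c|^{2n}\frac{s^n}{(1+s)^{n+1}}\,\frac{t^n}{(1+t)^{n+1}}.
\]
Integrate against $\frac{ds}s\frac{dt}t$. The right-hand side becomes $\Li(|c|^2)$, since $\int_0^\infty s^{n-1}(1+s)^{-n-1}ds=\frac1n$. The left-hand side becomes $\cov(\log|F|^2,\log|G|^2)$, since $\log u=\int_0^\infty(e^{-s}-e^{-su})\frac{ds}s$. Fubini's theorem applies because this last integrand has constant sign in $s$, and $\log|F|$, $\log|G|$ are square integrable.
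\end{proof}

The third lemma describes $r$ near the set $D=\{|r|=1\}$.

\begin{lem}\label{lem: D}
If $x_0\in D$, then $1-|r(x_0+x)|^2=\sigma^2x^2+o(x^2)$ as $x\to0$. In particular $D$ is discrete, and $(1-|r|^2)^{-1/4}$ is locally integrable.
\end{lem}

\begin{proof}
Equality in the Cauchy--Schwarz inequality gives $f(x_0)=r(x_0)f(0)$ almost surely. Hence $r(x_0+x)=\E[f(x_0)\ov{f(-x)}]=r(x_0)\,r(x)$. Finally, $r(x)=1-\frac12\sigma^2x^2+o(x^2)$.
\end{proof}

\subsection{The covariance of two windings}

\begin{prop}\label{prop: cov}
Let $f$ and $g$ be balanced GSPs which are jointly complex Gaussian and jointly stationary, and put $c(x)=\E[f(x)\ov{g(0)}]$. Almost surely $f$ and $g$ have no zeroes. Their windings are square integrable with mean zero, the set $\{|c|=1\}$ is countable, and
\begin{equation}\label{eq: cov}
\E\big[\D_f(T)\D_g(T)\big]=\int_{-T}^T(T-|x|)\,\frac{|c'(x)|^2}{1-|c(x)|^2}\,dx
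+\E\bigg[\log\Big|\frac{f(T)}{f(0)}\Big|\,\log\Big|\frac{g(T)}{g(0)}\Big|\bigg].
\end{equation}
The last term is bounded by an absolute constant.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem: ratio}(a) and~\ref{lem: D},
\begin{equation}\label{eq: L2}
\E\bigg[\Big(\int_0^T\Big|\frac{f'(t)}{f(t)}\Big|\,dt\Big)^2\bigg]\lesssim\int_0^T\!\!\int_0^T\frac{dt\,ds}{(1-|r(t-s)|^2)^{1/4}}<\infty,
\end{equation}
and similarly for $g$. Together with the Cauchy--Schwarz inequality, this justifies each use of Fubini's theorem below. Since $f'(t)$ is centred and independent of $f(t)$, we get $\E[L_f(T)]=0$.

Almost surely $f(0)\ne0$, and before the first zero of $f$ we have
\begin{equation}\label{eq: real part}
\Rea L_f(t)=\log|f(t)|-\log|f(0)|.
\end{equation}
By~\eqref{eq: L2} the left-hand side is almost surely bounded on $[0,T]$. So $f$ has no zero in $[0,T]$ (nor, by stationarity, anywhere), and~\eqref{eq: real part} holds at $t=T$. The same is true of $g$.

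If $|c(x)|=|c(y)|=1$, then $f(x)$ and $f(y)$ are both multiples of $g(0)$, so $x-y\in D$. Thus $\{|c|=1\}$ is countable, and for almost every $(t,s)$ we may apply Lemma~\ref{lem: ratio}(b) to $(f(t),g(s),f'(t),g'(s))$. Since $\E[f'(t)\ov{g(s)}]=c'(t-s)$ and $\E[g'(s)\ov{f(t)}]=-\ov{c'(t-s)}$, it gives
\[
\E\big[L_f(T)L_g(T)\big]=-\int_0^T\!\!\int_0^T\frac{|c'(t-s)|^2}{1-|c(t-s)|^2}\,dt\,ds=-\int_{-T}^T(T-|x|)\,\frac{|c'(x)|^2}{1-|c(x)|^2}\,dx.
\]
Now~\eqref{eq: cov} follows from~\eqref{eq: real part} and the identity $\Ima z\,\Ima w=\Rea z\,\Rea w-\Rea(zw)$. By the Cauchy--Schwarz inequality, its last term is at most $4\var(\log|f(0)|)$ in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: var}}

Part 1 is the statement that a balanced GSP has mean winding zero. For part 2, take $g=f$ in~\eqref{eq: cov} and evaluate the last term by Lemma~\ref{lem: dilog}.

Part 3 is now calculus. Put $q=|r|^2$ and $h=\Li(q)$, so that $h$ is even and continuous, and is $C^2$ off $D$. Where $0<q<1$ we have $q'=2q\Rea R$ and $\Li'(q)=\frac1q\log\frac1{1-q}$, whence
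\begin{equation}\label{eq: h}
h'=2\log\Big(\frac1{1-q}\Big)\Rea R,\qquad
h''=\frac{4q}{1-q}\,(\Rea R)^2+2\log\Big(\frac1{1-q}\Big)\Rea R'.
\end{equation}
At these points $\kappa=\frac q{1-q}|R|^2$. Where $q=0$ we have $h''=q''=2|r'|^2$ and $\kappa=|r'|^2$. Since $R(0)=0$, in both cases
\[
K=\kappa-\tfrac14h''.
\]
Near a point $x_0\in D$ the function $R$ is $C^1$, and $\Rea R(x_0)=0$ because $q$ is maximal at $x_0$. So Lemma~\ref{lem: D} and~\eqref{eq: h} show that $h'(x)\to0$ and $h''(x)=O(\log\frac1{|x-x_0|})$ as $x\to x_0$. Thus $h''$ is locally integrable, $h'$ is locally absolutely continuous, and $h'(0)=0$. Taylor's formula then gives
\[
-\frac14\int_{-T}^T(T-|x|)\,h''(x)\,dx=\frac12\big(h(0)-h(T)\big),
\]
which is the last term of~\eqref{eq: var kappa}. As $\kappa$ is locally integrable by part 2, so is $K$, and~\eqref{eq: var K} follows. \qed

\section{Bounds for the kernel and a linear lower bound: Theorem~\ref{thm: lower}}\label{sec: lower}

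The growth of the variance is governed by the following inequalities.

\begin{lem}\label{lem: kappa}
Off $D$ we have $|r'|^2\le\kappa\le|r'|^2+\sigma^2|r|^2$.
\end{lem}

\begin{proof}
Let $H=f(0)-\ov{r(x)}f(x)$, which has variance $1-|r(x)|^2$. Since $f'(x)$ is orthogonal to $f(x)$, we have $r'(x)=\E[f'(x)\ov H]$. As $\E|f'(x)|^2=\sigma^2$, the Cauchy--Schwarz inequality gives $\kappa\le\sigma^2$. Both bounds now follow from $\kappa=|r'|^2+|r|^2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
The last term of~\eqref{eq: var kappa} is non-negative. Hence, for $T\ge T_0$,
\[
\frac{\V}T\ge\int_{-T_0}^{T_0}\Big(1-\frac{|x|}{T_0}\Big)|r'(x)|^2\,dx.
\]
This is positive, because $r$ is not constant near the origin by Lemma~\ref{lem: D}.
\end{proof}

\section{Linear variance and the CLT: Theorem~\ref{thm: CLT}}\label{sec: CLT}

\subsection{Linear variance}

For a $C^1$ function $u:\R\to\C$ write
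\[
J(u)=\int_{\{|u|<1\}}\frac{|u'(x)|^2}{1-|u(x)|^2}\,dx\in[0,\infty].
\]
In the setting of Proposition~\ref{prop: cov}, monotone convergence gives
\begin{equation}\label{eq: limit}
\lim_{T\to\infty}\frac1T\,\E\big[\D_f(T)\D_g(T)\big]=J(c).
\end{equation}
In particular $\V/T\to J(r)=\int_\R\kappa$. This limit is positive by Theorem~\ref{thm: lower}. If $r,r'\in L^2(\R)$, it is finite by Lemma~\ref{lem: kappa}. This proves the first assertion of Theorem~\ref{thm: CLT}.

\subsection{The CLT}

We must show that $\D(T)/\sqrt T$ converges in distribution to $\calN_\R(0,J(r))$. Since $r\in L^2(\R)$, the measure $\rho$ has a density $p$.

\subsubsection{A finitely dependent process}

Fix a smooth, real, even function $\varphi$ supported in $[-\frac12,\frac12]$ with $\|\varphi\|_2=1$, and let $k=\varphi*\varphi$. Then $k$ vanishes outside $(-1,1)$ and is the Fourier transform of an even, rapidly decreasing probability density $w$. It is therefore the covariance function of a balanced GSP, and $J(k)<\infty$ by Lemma~\ref{lem: kappa}.

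For integers $M\ge1$ put $k_M(x)=k(x/M)$, $w_M(\lm)=Mw(M\lm)$ and $p_M=p*w_M$. Each $p_M$ is a probability density with mean zero and finite variance, and $p_M\to p$ in $L^1(\R)$. Following~\cite{BF, Cuz}, we use a single complex Gaussian white noise $W$ to realize $f$ and to define $f_M$:
\[
f(t)=\int_\R e^{-it\lm}\sqrt{p(\lm)}\,dW(\lm),\qquad f_M(t)=\int_\R e^{-it\lm}\sqrt{p_M(\lm)}\,dW(\lm).
\]
These are balanced GSPs, jointly Gaussian and jointly stationary. The covariance function of $f_M$ and the cross-covariance of the pair are
\[
r_M=r\,k_M\qquad\text{and}\qquad c_M(x)=\int_\R e^{-ix\lm}\sqrt{p(\lm)\,p_M(\lm)}\,d\lm.
\]
We write $\D_M$ for the winding of $f_M$.

\subsubsection{Comparing the windings}

\begin{prop}\label{prop: approx}
As $M\to\infty$, we have $J(r_M)\to J(r)$ and
\[
\delta_M^2:=\lim_{T\to\infty}\frac1T\,\E\big[(\D(T)-\D_M(T))^2\big]\longrightarrow0.
\]
\end{prop}

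\begin{proof}
We first bound $J(r_M)$ from above. Since $|r|\le1$ and $|k_M|\le1$, almost everywhere
\[
\frac{|r_M'|}{\sqrt{1-|r_M|^2}}\le\frac{|r'|}{\sqrt{1-|r|^2}}+\frac{|k_M'|}{\sqrt{1-k_M^2}}.
\]
By scaling $J(k_M)=J(k)/M$, so Minkowski's inequality yields
\begin{equation}\label{eq: upper}
\sqrt{J(r_M)}\le\sqrt{J(r)}+\sqrt{J(k)/M}.
\end{equation}

Next we bound $J(r_M)$ and $J(c_M)$ from below. Clearly $r_M\to r$ and $r_M'\to r'$ pointwise. With $\varepsilon_M=\|\sqrt{p_M}-\sqrt p\|_2\le\|p_M-p\|_1^{1/2}\to0$, the Cauchy--Schwarz inequality gives $|c_M-r|\le\varepsilon_M$ and $|c_M'-r'|\le\sigma\varepsilon_M$. By Fatou's lemma,
\begin{equation}\label{eq: lower}
\liminf_{M\to\infty}J(r_M)\ge J(r)\qquad\text{and}\qquad\liminf_{M\to\infty}J(c_M)\ge J(r).
\end{equation}

In particular $J(r_M)\to J(r)$. Finally, \eqref{eq: limit} shows that the limit defining $\delta_M^2$ exists, and that
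\[
0\le\delta_M^2=J(r)+J(r_M)-2J(c_M).
\]
By~\eqref{eq: upper} and~\eqref{eq: lower}, the upper limit of the right-hand side is at most $0$.
\end{proof}

\subsubsection{Conclusion}

We use the classical theorem of Hoeffding and Robbins~\cite{HR} and Diananda~\cite{Dian}, in the following form (see also \cite[Theorem~6.4.2]{BD}).

\begin{quote}\itshape
Let $(Y_n)$ be a strictly stationary sequence of real, centred, square integrable random variables, such that $(Y_j)_{j\le n}$ and $(Y_j)_{j>n+M}$ are independent for every $n$. If $S_N=Y_1+\dots+Y_N$ and $\var(S_N)/N\to v>0$, then $S_N/\sqrt N$ converges in distribution to $\calN_\R(0,v)$.
\end{quote}

Fix $M$. Since $r_M(x)=0$ for $|x|\ge M$, this theorem applies to $Y_n=\D_M(n)-\D_M(n-1)$, with $v=J(r_M)$. By stationarity and~\eqref{eq: L2}, the difference $\D_M(T)-\D_M(\lfloor T\rfloor)$ is bounded in mean square. Hence $\D_M(T)/\sqrt T$ converges in distribution to $\calN_\R(0,J(r_M))$. Using $|e^{ia}-e^{ib}|\le|a-b|$, we get for every $\theta\in\R$
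\[
\limsup_{T\to\infty}\Big|\E\,e^{i\theta\D(T)/\sqrt T}-e^{-\theta^2J(r_M)/2}\Big|\le|\theta|\,\delta_M.
\]
Letting $M\to\infty$, Proposition~\ref{prop: approx} shows that $\E\,e^{i\theta\D(T)/\sqrt T}\to e^{-\theta^2J(r)/2}$. This completes the proof of Theorem~\ref{thm: CLT}. \qed

\begin{rmk}\label{rmk: general}
The proof used only that $J(r)<\infty$ and that $\rho$ has a density. Suppose that $\V=O(T)$ and that $\rho$ has no atoms. Then $J(r)<\infty$ by~\eqref{eq: limit}, so $r'\in L^2(\R)$ by Lemma~\ref{lem: kappa}. Thus $\lm\,d\rho(\lm)$ has a density. As $\rho(\{0\})=0$, so does $\rho$, and the CLT holds.
\end{rmk}

\section{Sub-quadratic growth: Theorem~\ref{thm: subquad}}\label{sec: subquad}

Wiener's theorem \cite[Chapter~VI]{Kat} states that every finite complex measure $\nu$ on $\R$ satisfies
\[
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|\widehat\nu(x)|^2\,dx=\sum_{\lm\in\R}|\nu(\{\lm\})|^2.
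\]

\begin{proof}[Proof of Theorem~\ref{thm: subquad}]
The functions $r$ and $r'$ are the Fourier transforms of the non-atomic finite measures $d\rho(\lm)$ and $-i\lm\,d\rho(\lm)$. By~\eqref{eq: var kappa}, Lemma~\ref{lem: kappa} and Wiener's theorem,
\[
\frac{\V}{T^2}\le\frac1T\int_{-T}^T\big(|r'|^2+\sigma^2|r|^2\big)+\frac{\Li(1)}{2T^2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk: atoms}
In the other direction, Lemma~\ref{lem: kappa} gives $\V\ge\frac T2\int_{-T/2}^{T/2}|r'|^2$. Applying Wiener's theorem and undoing the normalization $\mu=0$, we find that every GSP satisfies
\[
\liminf_{T\to\infty}\frac{\V}{T^2}\ge\frac12\sum_{\lm\in\R}(\lm-\mu)^2\rho(\{\lm\})^2.
\]
So an atom at any frequency other than $\mu$ forces quadratic growth.
\end{rmk}

\end{document}
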